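\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Every Group Immanant Determines the Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Formanek and Sibley proved that a finite group $G$ is determined by the determinant of its group matrix $X_G=(x_{g^{-1}h})$. Donovan, Johnson, and Wanless asked whether the permanent of $X_G$ also determines $G$, and Li and Zhang confirmed this for abelian groups. We answer the question for all finite groups, and we prove the same statement for every immanant. Moreover, if $|G|\geq6$ and the immanant is neither the determinant nor the permanent, then every renaming of variables that identifies two such polynomials is an isomorphism or an anti-isomorphism. The difficulty comes from characters that vanish on $3$-cycles, whose immanants lack the monomials from which the multiplication is classically read off. We handle these by means of a nonvanishing theorem for irreducible characters of symmetric groups.
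\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The character theory of finite groups began with Frobenius' factorization \cite{Frob1} of Dedekind's \emph{group determinant}. Let $G$ be a group of order $n$ with identity $e$, and attach a variable $x_g$ to each $g\in G$. The group determinant is the determinant of the \emph{group matrix}
$$X_G:=\left(x_{g^{-1}h}\right)_{g,h\in G}.$$
For instance, for $G=\Z/3\Z$ it is $x_0^3+x_1^3+x_2^3-3x_0x_1x_2$.

Nearly a century later, Formanek and Sibley \cite{FS} discovered that this one polynomial determines $G$ up to isomorphism, although the character table does not. Mansfield \cite{Man} gave an elementary proof which reads the multiplication from the monomials divisible by $x_e^{n-3}$. These coefficients are essentially the values of the first three Frobenius higher characters of the regular representation. In the same vein, Hoehnke and Johnson \cite{HJ} proved that the $1$-, $2$-, and $3$-characters determine $G$.

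Less is known about the \emph{group permanent} $\per X_G$, for which no such factorization is available (see \cite{Pan,YY}). Donovan, Johnson, and Wanless \cite{DJW} showed that it determines $G$ if one is also told which variable belongs to the identity, and they asked whether the permanent alone suffices. Li and Zhang \cite{LZ} answered this question among abelian groups, where they found that even the number of monomials is a complete invariant.

The determinant and the permanent are the two extreme members of a larger family.

\begin{defn}
If $\chi$ is an irreducible character of $S_n$, then the \textbf{group immanant} of $G$ for $\chi$ is
$$\Imm_\chi X_G:=\sum_{\sigma\in\Sym(G)}\chi(\sigma)\prod_{g\in G}x_{g^{-1}\sigma(g)}.$$
A bijection $\varphi\colon G\to H$ \textbf{matches} a polynomial in the $x_g$ with a polynomial in the $x_h$ if the substitution $x_g\mapsto x_{\varphi(g)}$ takes the first to the second.
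\end{defn}

Our first result answers the question of Donovan, Johnson, and Wanless.

\begin{theorem}\label{perm}
If $\varphi\colon G\to H$ is a bijection of finite groups, then the following are equivalent.
\begin{enumerate}
\item The map $\varphi$ matches $\per X_G$ with $\per X_H$.
\item The map $\varphi$ takes the set of monomials of $\per X_G$ onto that of $\per X_H$.
\item The map $g\mapsto\varphi(e)^{-1}\varphi(g)$ is an isomorphism or an anti-isomorphism.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{perm} is short. A translation reduces it to the case $\varphi(e)=e$, where Mansfield's argument applies. That argument works equally well for any $\chi$ that is nonzero on $3$-cycles. However, if $\chi$ vanishes on $3$-cycles, then no monomial of $\Imm_\chi X_G$ has degree $n-3$ in $x_e$. There are infinitely many such characters. For example, by the Murnaghan--Nakayama rule the character of the $3$-core $(2m,2m-2,\dots,2)$ vanishes on every permutation that has a cycle of length three. Our main result shows that the group can be recovered regardless.

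\begin{theorem}\label{main}
Let $G$ and $H$ be groups of order $n$, and let $\chi$ be an irreducible character of $S_n$. If a bijection $\varphi\colon G\to H$ matches $\Imm_\chi X_G$ with $\Imm_\chi X_H$, then $G\cong H$. Moreover, if $n\geq6$ and $\chi(1)>1$, then $\varphi$ is itself an isomorphism or an anti-isomorphism.
\end{theorem}

\begin{rmk}
Isomorphisms and anti-isomorphisms match all immanants, because inversion transposes $X_G$. Therefore, the second assertion describes the matching bijections exactly.
\end{rmk}

\begin{rmk}
One cannot allow arbitrary linear substitutions in Theorem \ref{main}. By Frobenius' factorization, the group determinant up to such substitutions depends only on the character degrees of $G$.
\end{rmk}

To prove Theorem \ref{main}, we expand $\Imm_\chi X_G$ about the points where $x_e=s$ and all other variables equal $1$. These points are preserved by $\varphi$. The terms of order two and three are governed by three polynomials in $s$ that depend only on $\chi$, and they reveal the multiplication of $G$ when these polynomials are nonzero.

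In Section \ref{chars} we prove the required nonvanishing theorem. In Section \ref{proofs} we compute the expansion and deduce Theorems \ref{perm} and \ref{main}. In Section \ref{example} we work out the case of groups of order $8$.

\section{Characters that vanish on $3$-cycles}\label{chars}

In this section $n\geq6$, and $\chi$ is the irreducible character of $S_n$ attached to the partition $\lambda$. We write $\chi_\mu$ for its value on a permutation whose nontrivial cycles have the lengths listed in $\mu$. For example, $\chi_{32}=\chi((1\,2\,3)(4\,5))$.

Regard a permutation $\sigma$ as the directed graph with edges $i\to\sigma(i)$. If $F$ is a union of vertex-disjoint directed paths and cycles in $\{1,\dots,n\}$, then we let
\begin{equation}\label{weight}
W(F):=\sum_{\sigma\supseteq F}\chi(\sigma)s^{\fix(\sigma)}\in\Z[s],
\end{equation}
where $\fix(\sigma)$ is the number of fixed points. This depends only on the isomorphism type of $F$. We write $Z_k:=W(F)$ when $F$ is a $k$-cycle, and $P_\mu:=W(F)$ when $F$ consists of paths whose numbers of edges are listed in $\mu$. The three polynomials that we need are
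\begin{equation}\label{RUV}
\begin{split}
R&:=Z_2-2P_2+P_{11},\\
U&:=Z_3-3P_3+2P_{21},\\
V&:=Z_3-3P_3+6P_{21}-4P_{111}.
\end{split}
\end{equation}

\begin{theorem}\label{nonvan}
If $n\geq6$ and $\chi_3=0$, then the following hold.
\begin{enumerate}
\item The polynomial $R$ is nonzero.
\item Either $U$ and $V$ are both nonzero, or else
\begin{equation}\label{alt}
n\geq8,\qquad\chi_5\neq0,\qquad\text{and}\qquad\frac{2(n-6)\chi_{32}}{\chi_5}\notin\Z.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Preliminary facts}

We begin with the leading coefficients of the polynomials (\ref{weight}).

\begin{lemma}\label{coeffs}
Up to terms of lower degree in $s$, we have
\begin{align*}
Z_2&=\chi_2s^{n-2}+\tbinom{n-2}{2}\chi_{22}s^{n-4},\\
P_2&=\chi_3s^{n-3}+(n-3)\chi_4s^{n-4},\\
P_{11}&=(\chi_{22}+\chi_4)s^{n-4},\\
Z_3&=\chi_3s^{n-3}+\tbinom{n-3}{2}\chi_{32}s^{n-5}+2\tbinom{n-3}{3}\chi_{33}s^{n-6},\\
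P_3&=\chi_4s^{n-4}+(n-4)\chi_5s^{n-5}+\tbinom{n-4}{2}(2\chi_6+\chi_{42})s^{n-6},\\
P_{21}&=(\chi_{32}+\chi_5)s^{n-5}+(n-5)(2\chi_6+\chi_{42}+\chi_{33})s^{n-6},\\
P_{111}&=(2\chi_6+3\chi_{42}+\chi_{222})s^{n-6}.
\end{align*}
\end{lemma}

\begin{proof}
The coefficient of $s^{n-k}$ in $W(F)$ is a sum over the $\sigma\supseteq F$ that move exactly $k$ points. To list them, choose the moved points outside $F$, and then join these points and the paths of $F$ into cycles of length at least two. For example, consider $P_{21}$ with $k=6$. There are $n-5$ choices for the extra point. It can close up the short path, giving type $33$, or the long path, giving type $42$, or all three pieces can form a $6$-cycle in two ways. The other entries are found in the same way.
\end{proof}

Next we recall some classical identities. The sum of the permutations of type $\mu$ acts in the representation $\chi$ by the integer
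$$\omega_\mu=\frac{n(n-1)\cdots(n-|\mu|+1)}{z_\mu}\cdot\frac{\chi_\mu}{\chi(1)},$$
where $z_\mu$ is the order of the centralizer of such a permutation in $S_{|\mu|}$. We shall use
$$z_4=4,\quad z_{22}=8,\quad z_5=5,\quad z_{32}=6,\quad z_6=6,\quad z_{42}=8,\quad z_{33}=18.$$
The standard rules for multiplying class sums give
\begin{equation}\label{products}
\begin{split}
\omega_2^2&=\tbinom n2+3\omega_3+2\omega_{22},\\
\omega_2\omega_3&=2(n-2)\omega_2+4\omega_4+\omega_{32},\\
\omega_2\omega_4&=3(n-3)\omega_3+4\omega_{22}+5\omega_5+\omega_{42},\\
\omega_2\omega_{22}&=\tbinom{n-2}{2}\omega_2+2\omega_4+3\omega_{32}+3\omega_{222},\\
\omega_3^2&=2\tbinom n3+(3n-8)\omega_3+8\omega_{22}+5\omega_5+2\omega_{33}.
\end{split}
\end{equation}
The \emph{content} of the cell of $\lambda$ in row $i$ and column $j$ is $j-i$. Let $p_k$ be the sum of the $k$th powers of the contents of all cells. Frobenius' formula \cite{Frob2} for the value of $\chi$ on a cycle, when expressed through contents (see \cite{CGS}), gives
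\begin{equation}\label{contents}
\begin{split}
\omega_2&=p_1,\qquad\omega_3=p_2-\tbinom n2,\qquad\omega_4=p_3-(2n-3)p_1,\\
\omega_5&=p_4-(3n-10)p_2-2p_1^2+5\tbinom n3-3\tbinom n2,\\
\omega_6&=p_5-(4n-25)p_3-6p_1p_2+2(3n-4)(n-5)p_1.
\end{split}
\end{equation}

We also need one inequality.

\begin{lemma}\label{skew}
Suppose that $p_1=0$, and let $a$ be the largest integer with $a(a+1)(a+2)\leq3p_2$. Then $|p_3|\leq\frac34(a-1)p_2$.
\end{lemma}

\begin{proof}
Conjugating $\lambda$ negates all contents, so we may assume that $p_3\geq0$. Let $a_1>a_2>\cdots$ be the arm lengths of the diagonal cells. The positive contents consist of one copy of $1,\dots,a_i$ for each $i$. Since $p_1=0$, both $\sum_{c<0}c^2$ and $\sum_{c<0}|c|^3$ are at least $\sum_{c>0}c$. Therefore, we have
\begin{align*}
p_2&\geq\sum_{c>0}(c^2+c)=\frac13\sum_ia_i(a_i+1)(a_i+2),\\
p_3&\leq\sum_{c>0}(c^3-c)=\frac14\sum_i(a_i-1)a_i(a_i+1)(a_i+2).
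\end{align*}
The first inequality shows that every $a_i\leq a$, and the claim follows by comparing the two.
\end{proof}

\subsection{Proof of Theorem \ref{nonvan}}

By (\ref{contents}), the hypothesis $\chi_3=0$ means that $p_2=\binom n2$.

\begin{proof}[Proof of (1)]
Suppose that $R=0$. By Lemma \ref{coeffs}, the coefficients of $s^{n-2}$ and $s^{n-4}$ give $\chi_2=0$ and
$$\left(\tbinom{n-2}{2}+1\right)\chi_{22}=(2n-7)\chi_4.$$
Now (\ref{products}) and (\ref{contents}) give $p_1=0$, $\omega_{22}=-p_2/2$, and $\omega_4=p_3$. Hence $\chi_4/\chi_{22}=-p_3/p_2$, and so
\begin{equation}\label{ratio}
\frac{|p_3|}{p_2}=\frac{n^2-5n+8}{4n-14}.
\end{equation}
In particular, $2n-7$ divides $n(n-1)(n^2-5n+8)$. Modulo $2n-7$ we have $2n\equiv7$, $2(n-1)\equiv5$, and $4(n^2-5n+8)\equiv11$. Thus $2n-7$ divides $385$. This leaves seven values of $n$, and in each case (\ref{ratio}) contradicts Lemma \ref{skew}:
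$$
\begin{array}{c|ccccccc}
n&6&7&9&21&31&42&196\\\hline
a&2&3&3&7&10&12&37\\
\frac34(a-1)&0.75&1.5&1.5&4.5&6.75&8.25&27\\
|p_3|/p_2&1.4&1.57\ldots&2&4.91\ldots&7.4&10.14\ldots&48.62\ldots
\end{array}
$$
Therefore $R\neq0$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $U=0$ or $V=0$. We must establish (\ref{alt}). The coefficient of $s^{n-4}$ in both polynomials is $-3\chi_4$, so $\chi_4=0$. By (\ref{products}), it follows that
\begin{equation}\label{w32}
\omega_{32}=-2(n-2)\omega_2.
\end{equation}
The coefficient of $s^{n-5}$ gives
\begin{equation}\label{five}
\begin{split}
(n^2-7n+16)\chi_{32}&=(6n-28)\chi_5\qquad\text{if }U=0,\\
(n^2-7n+24)\chi_{32}&=(6n-36)\chi_5\qquad\text{if }V=0.
\end{split}
\end{equation}

\smallskip
\noindent\emph{Case 1: $\chi_2\neq0$.} Then $\chi_{32}\neq0$ by (\ref{w32}), and so $\chi_5\neq0$ by (\ref{five}). No partition of $7$ has $p_2=21$. The only partitions of $6$ with $p_2=15$ are $(4,2)$ and its conjugate, and these have $\omega_4=\mp10$. Hence $n\geq8$. By (\ref{five}), the number $2(n-6)\chi_{32}/\chi_5$ equals $12-f_U(n)$ or $12-f_V(n)$, respectively, where
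$$f_U(n):=\frac{44n-144}{n^2-7n+16},\qquad f_V(n):=\frac{60n-144}{n^2-7n+24}.$$
Both functions are positive and decreasing for $n\geq8$. Neither is an integer for $8\leq n\leq16$, and we have $f_U(16)<4$ and $f_V(16)<5$. The equations $f_U(n)=1,2,3$ reduce to quadratics with discriminants $1961,489,1921$. The equations $f_V(n)=1,2,3,4$ reduce to quadratics with discriminants $3817,985,441,244$. The only square here is $441$, and it gives $n=24$.

So (\ref{alt}) holds unless $V=0$ and $n=24$. In that event $\chi_5=4\chi_{32}$, so $5\omega_5=24\omega_{32}$ and $3\mid\omega_5$. On the other hand, $p_4\equiv p_2=276\equiv0\pmod3$, and so (\ref{contents}) gives $\omega_5\equiv p_1^2+1\not\equiv0\pmod3$. This contradiction proves (\ref{alt}).

\smallskip
\noindent\emph{Case 2: $\chi_2=0$.} We show that this case cannot occur. By (\ref{w32}) we have $\chi_{32}=0$. As in Case 1, we have $n\geq8$, and so (\ref{five}) gives $\chi_5=0$. Then (\ref{products}) and (\ref{contents}) give $p_1=p_3=0$ and
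$$\omega_{42}=n(n-1),\qquad\omega_{222}=0,\qquad\omega_{33}=-\tfrac16n(n-1)(n-8),\qquad\omega_6=p_5.$$
Put $y:=6p_5/(n(n-1))$ and $\epsilon:=\chi(1)/((n-2)(n-3)(n-4)(n-5))$. Then
\begin{equation}\label{six}
\chi_{42}=8\epsilon,\qquad\chi_{222}=0,\qquad\chi_{33}=-3(n-8)\epsilon,\qquad\chi_6=y\epsilon.
\end{equation}
For every integer $c$, the number $c^5-5c^3+4c$ is a product of five consecutive integers. Since $p_1=p_3=0$, it follows that $120\mid p_5$. In other words, we have
\begin{equation}\label{720}
n(n-1)y\in720\Z.
\end{equation}
By Lemma \ref{coeffs} and (\ref{six}), the coefficients of $s^{n-6}$ in $U$ and $V$ are
\begin{equation}\label{sixcoeff}
-\epsilon(n-5)(M_U+D_Uy)\qquad\text{and}\qquad-\epsilon(M_V+D_Vy),
\end{equation}
where
\begin{align*}
M_U&:=n^3-15n^2+86n-208,&D_U&:=3n-16,\\
M_V&:=n^4-20n^3+173n^2-826n+1776,&D_V&:=3n^2-39n+128.
\end{align*}

First suppose that $U=0$. By (\ref{720}), we find that $720D_U$ divides $n(n-1)M_U$. Modulo $D_U$ we have $3n\equiv16$, $3(n-1)\equiv13$, and $27M_U\equiv-656$. Hence $D_U$ divides $2^8\cdot13\cdot41$. Since $M_U\equiv2\pmod3$, we also have $9\mid n(n-1)$, and so $D_U\equiv11$ or $14\pmod{27}$. The only such divisors are $41$, $416$, and $34112$, which give $n=19$, $144$, and $11376$. For these $n$, the $2$-adic valuation of $n(n-1)M_U/D_U$ is $2$, $3$, and $2$, respectively. This is impossible, because $16\mid720$.

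Now suppose that $V=0$, so that $720D_V$ divides $n(n-1)M_V$. We have $D_V\equiv128\pmod n$ and $D_V\equiv92\pmod{n-1}$, as well as
\begin{align*}
9M_V&=(3n^2-21n+118)D_V-16(9n-55),\\
27D_V&=(9n-55)(9n-62)+46.
\end{align*}
Therefore, the odd part of $D_V$ divides $23^2$. Moreover, $D_V=3n(n-13)+128$ is even. If $2^8\mid D_V$, then one of $n$ and $n-13$ has $2$-adic valuation $7$. The valuation of $n(n-1)M_V$ is then $11$ or $7$, respectively, whereas that of $720D_V$ is at least $12$. Hence $2^8\nmid D_V$. Since $D_V\equiv2\pmod3$, we are left with
$$D_V\in\{2,\ 8,\ 32,\ 128,\ 92,\ 368,\ 1472,\ 1058,\ 4232,\ 16928,\ 67712\}.$$
The number $(4D_V-5)/3=(2n-13)^2$ must be a square, which happens only for $D_V=2,8,92,128$. As $n\geq8$, we obtain $n=8$, $12$, or $13$. For these $n$, the quotient $n(n-1)M_V/D_V$ is $672$, $97416/23$, and $5967$, respectively. None of these lies in $720\Z$, and the proof is finished.
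\end{proof}

\section{Proofs of Theorems \ref{perm} and \ref{main}}\label{proofs}

For $a,b,c\in G\setminus\{e\}$, let $N_G(a,b,c)\in\{0,1,2\}$ count how many of the two products $abc$ and $acb$ equal $e$. This is a symmetric function of $a,b,c$, and $nN_G$ is the Frobenius $3$-character of the regular representation on such triples. Both theorems are proved by recovering this function.

\subsection{Three lemmas}

The first lemma is essentially contained in the work of Formanek and Sibley \cite{FS} and Mansfield \cite{Man}.

\begin{lemma}\label{triangle}
Let $\varphi\colon G\to H$ be a bijection with $\varphi(e)=e$. Suppose that $N_G(a,b,c)\neq0$ if and only if $N_H(\varphi(a),\varphi(b),\varphi(c))\neq0$. Then $\varphi$ is an isomorphism or an anti-isomorphism.
\end{lemma}

\begin{proof}
Fix $a,b\neq e$. The set of $c\neq e$ with $N_G(a,b,c)\neq0$ is empty if $ab=e$, and it is $\{(ab)^{-1},(ba)^{-1}\}$ otherwise. Hence $\varphi$ preserves inverses, and for all $a,b\in G$ we have
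$$\varphi(ab)\in\{\varphi(a)\varphi(b),\ \varphi(b)\varphi(a)\}.$$
Scott \cite{Scott} proved that a map of groups with this property is a homomorphism or an anti-homomorphism.
\end{proof}

For $a_1,\dots,a_k\neq e$, let $\Delta_G(a_1,\dots,a_k)$ be the derivative of $\Imm_\chi X_G$ with respect to $x_{a_1},\dots,x_{a_k}$, evaluated where $x_e=1$ and all other variables vanish.

\begin{lemma}\label{derivs}
If $a,b,c\neq e$, then the following hold.
\begin{enumerate}
\item If $n\geq3$, then $\Delta_G(a,b,c)=n\chi_3N_G(a,b,c)$.
\item If none of $ab$, $ac$, $bc$ equals $e$, and $h\notin\{e,a^{\pm1},b^{\pm1},c^{\pm1}\}$, and $n\geq5$, then
$$\Delta_G(a,b,c,h,h^{-1})\in n(n-6)\chi_{32}N_G(a,b,c)+n\chi_5\Z.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $\Delta_G(a_1,\dots,a_k)$ is the sum of $\chi(\sigma)$ over all tuples $(\sigma,g_1,\dots,g_k)$ such that $\sigma$ moves exactly the $k$ distinct points $g_i$, and $\sigma(g_i)=g_ia_i$. Left translation by $G$ acts freely on these tuples and preserves the cycle type of $\sigma$.

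For (1), the permutation $\sigma$ is a $3$-cycle. There are $n$ choices for $g_1$, and the two cyclic orders close up precisely when $abc=e$ and $acb=e$, respectively.

For (2), the $5$-cycles contribute a multiple of $n\chi_5$. If $\sigma$ has type $32$, then its $2$-cycle uses the steps $h$ and $h^{-1}$, because no other two of the five steps are inverse to each other. There are $nN_G(a,b,c)$ choices for the $3$-cycle. If $T$ is its set of points, then $g_4$ can be any point outside $T\cup Th^{-1}$. These two sets are disjoint by the choice of $h$, which leaves $n-6$ points.
\end{proof}

The third lemma concerns arbitrary $n\times n$ matrices. Let $J$ be the matrix whose entries are all $1$.

\begin{lemma}\label{expand}
Suppose that $n\geq6$ and that the diagonal entries, row sums, and column sums of $A$ all vanish. Write $A=S+K$, where $S$ is symmetric and $K$ is skew-symmetric. Then the coefficients of $u^2$ and $u^3$ in $\Imm_\chi(J+(s-1)I+uA)$ are
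\begin{equation}\label{quad}
\tfrac12R\Tr(A^2)+\tfrac12P_{11}\Tr(AA^{\mathsf T})
\end{equation}
and
\begin{equation}\label{cubic}
\tfrac13V\Tr(S^3)+U\Tr(SK^2)+\gamma\sum_{i,j}A_{ij}^2A_{ji}+\delta\sum_{i,j}A_{ij}^3,
\end{equation}
where $\gamma$ and $\delta$ are polynomials in $s$ that depend only on $\chi$.
\end{lemma}

\begin{proof}
Since $A_{ii}=0$, the immanant equals
$$\sum_\sigma\chi(\sigma)s^{\fix(\sigma)}\prod_i\left(1+uA_{i\sigma(i)}\right).$$
Therefore, its $u^k$ coefficient is
$$\sum_F\frac{W(F)}{|\mathrm{Aut}(F)|}\sum_{\iota}\prod_{v\to w}A_{\iota(v)\iota(w)}.$$
Here $F$ runs over the types of loopless unions of disjoint paths and cycles with $k$ edges, $\iota$ runs over the injections of its vertices into $\{1,\dots,n\}$, and the product is over its edges.

By M\"obius inversion on set partitions, the sum over injections is a linear combination of unrestricted sums for the graphs obtained from $F$ by identifying vertices. A quotient that identifies $m$ disjoint pairs of vertices has coefficient $(-1)^m$. By the hypotheses on $A$, a quotient contributes zero if it has a loop or a vertex of degree one.

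Let $k=2$. The surviving quotients have two vertices. A $2$-cycle gives $\Tr(A^2)$, a path gives $-\Tr(A^2)$, and two disjoint edges give $\Tr(A^2)+\Tr(AA^{\mathsf T})$. These graphs have $2$, $1$, and $2$ automorphisms, and (\ref{quad}) follows.

Let $k=3$. Quotients with two vertices give the last two terms of (\ref{cubic}). Every other surviving quotient is a triangle, formed by identifying the ends of the paths in pairs. A cyclic triangle gives $C:=\Tr(A^3)$, and a transitive one gives $C':=\Tr(A^2A^{\mathsf T})$. The contributions are as follows:
$$
\begin{array}{c|cccc}
W(F)&Z_3&P_3&P_{21}&P_{111}\\\hline
|\mathrm{Aut}(F)|&3&1&1&6\\
\text{triangles}&C&-C&C+C'&-2C-6C'
\end{array}
$$
Their total is
$$\tfrac13(Z_3-3P_3+3P_{21}-P_{111})C+(P_{21}-P_{111})C'.$$
Finally, we substitute $C=\Tr(S^3)+3\Tr(SK^2)$ and $C'=\Tr(S^3)-\Tr(SK^2)$ to obtain (\ref{cubic}).
\end{proof}

\subsection{Proof of Theorem \ref{perm}}

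The theorem is clear for $n\leq2$, so let $n\geq3$. For $t\in H$, the substitution $x_h\mapsto x_{th}$ permutes the rows of $X_H$, and so it fixes $\per X_H$. Therefore, in all three statements we may replace $\varphi$ by $g\mapsto\varphi(e)^{-1}\varphi(g)$ and assume that $\varphi(e)=e$. Then (3) implies (1), since the permanent is unchanged by transposition, and (1) plainly implies (2). By Lemma \ref{derivs} (1), for $a,b,c\neq e$ the monomial $x_e^{n-3}x_ax_bx_c$ occurs in $\per X_G$ exactly when $N_G(a,b,c)\neq0$. Hence (2) implies (3) by Lemma \ref{triangle}.
\qed

\subsection{Proof of Theorem \ref{main}}

An anti-isomorphism composed with inversion is an isomorphism, so either kind of map shows that $G\cong H$. The trivial character is covered by Theorem \ref{perm}, and the sign character is the theorem of Formanek and Sibley. Thus we may assume that $\chi(1)>1$.

For $n\leq5$, we only have to distinguish the two groups of order $4$. The coefficient of $x_g^n$ is the value of $\chi$ on right translation by $g$. For the character of degree $2$, these coefficients are $2,2,2,2$ for the Klein group and $2,2,0,0$ for the cyclic group. The two characters of degree $3$ are faithful, so $x_e$ is the only variable whose fourth power has coefficient $\chi(1)$. They also have $\chi_2\neq0$, so the monomials $x_e^2x_g^2$ reveal the number of involutions.

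From now on let $n\geq6$. Then $\chi$ is faithful, and comparing the coefficients of the powers $x_g^n$ gives $\varphi(e)=e$. We use $\varphi$ to identify the underlying sets of $G$ and $H$, so that the two immanants are equal and $\Delta_G=\Delta_H$. By Lemma \ref{triangle}, it suffices to prove that $N_G=N_H$. If $\chi_3\neq0$, then this follows from Lemma \ref{derivs} (1). So we assume that $\chi_3=0$, and Theorem \ref{nonvan} applies.

Let $Y$ be the space of vectors $y\in\C^{G\setminus\{e\}}$ whose coordinates sum to zero, and put $y_e:=0$. Setting $x_e=s$ and $x_g=1+uy_g$ for $g\neq e$ turns $X_G$ into $J+(s-1)I+uA$, where $A=(y_{g^{-1}h})$ satisfies the hypotheses of Lemma \ref{expand}. Therefore, (\ref{quad}) and (\ref{cubic}) are the same functions of $s$ and $y\in Y$ for both groups.

We first recover inverses. We have
$$\Tr(AA^{\mathsf T})=n\sum_gy_g^2\qquad\text{and}\qquad\Tr(A^2)=n\sum_gy_gy_{g^{-1}}.$$
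The first expression does not depend on the group law. Since $R\neq0$, the second is also the same for both groups. The two inversion maps act on $\C^{G\setminus\{e\}}$ by symmetric permutation matrices that preserve $Y$. They define the same quadratic form on $Y$, and they both fix the constant vectors. Hence they are equal.

Suppose that $U$ and $V$ are nonzero. The last two sums in (\ref{cubic}) are $n\sum y_g^2y_{g^{-1}}$ and $n\sum y_g^3$, so they agree for $G$ and $H$. The matrices $S$ and $K$ correspond to the even and odd parts of $y$ under the common inversion. Scaling the odd part separates the two remaining terms of (\ref{cubic}). Thus $\Tr(S^3)$ and $\Tr(SK^2)$ agree for $G$ and $H$, and hence so does
$$\Tr(A^3)=\frac n2\sum_{a,b,c\neq e}N_G(a,b,c)y_ay_by_c.$$
By polarization, the symmetric trilinear form $N_G-N_H$ vanishes on $Y\times Y\times Y$. It also vanishes when one argument is a constant vector, because $\sum_{c\neq e}N_G(a,b,c)$ is $0$ if $b=a^{-1}$ and $2$ otherwise. Hence $N_G=N_H$.

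Otherwise (\ref{alt}) holds. Let $a,b,c\neq e$. If one of $ab$, $ac$, $bc$ equals $e$, then $N_G(a,b,c)=N_H(a,b,c)=0$. If not, then since $n\geq8$ we may choose $h$ as in Lemma \ref{derivs} (2). That lemma applies to both groups, and it shows that
$$\frac{(n-6)\chi_{32}}{\chi_5}\big(N_G(a,b,c)-N_H(a,b,c)\big)\in\Z.$$
The difference in parentheses lies in $\{0,\pm1,\pm2\}$, and so (\ref{alt}) forces it to be zero. Again $N_G=N_H$.
\qed

\section{Example: groups of order $8$}\label{example}

Of the $22$ partitions of $8$, only $\lambda=(4,2,1,1)$ has $p_2=\binom82$. Hence Lemma \ref{derivs} (1) suffices for the other $21$ immanants. The character $\chi$ attached to $\lambda$ has degree $90$ and the following values:
$$
\begin{array}{c|cccccccccc}
\mu&2&3&4&22&5&32&6&42&33&222\\\hline
\chi_\mu&0&0&0&-6&0&0&0&2&0&0
\end{array}
$$
In particular, no monomial of $\Imm_\chi X_G$ has degree $6$, $5$, or $3$ in $x_e$, so the coefficients used in Mansfield's argument are all zero. Nevertheless, Lemma \ref{coeffs} gives
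$$R=-96s^4+\cdots,\qquad U=-24s^2+\cdots,\qquad V=-24s^2+\cdots,$$
in agreement with (\ref{sixcoeff}) for $\epsilon=1/4$ and $y=0$. Therefore, this immanant encodes the inverses in its monomials of degree $4$ in $x_e$, and it encodes the function $N_G$ in its monomials of degree $2$ in $x_e$.

The first of these facts is easy to see in a special case. The coefficient of $x_e^4x_g^4$ is $\binom42\chi_{22}=-36$ when $g$ is an involution, and it is $2\chi_4=0$ when $g$ has order $4$. Thus there are five such monomials for the dihedral group and only one for the quaternion group.

\end{document}
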